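\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\partial}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \textbf{A direct proof that the equations of nonsingular\\[2pt]
flat pencils of metrics are integrable}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction. Definitions and conventions}

This paper gives a short proof of Mokhov's theorem \cite{M2} that
nonsingular pairs of compatible flat metrics, with any number $N$ of
components, are described by an integrable reduction of the Lam\'e
equations. In Section \ref{s3} the description and the Lax pair are read
off from the structure equations of one coframe. In Section \ref{s4} the
dressing scheme of \cite{M2} is obtained by one integration by parts. We
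use only the Frobenius theorem and standard facts about linear integral
equations. Section \ref{s5} is a supplement going beyond \cite{M2}: it
shows that \emph{every} local solution can be found by solving linear
integral equations.

A metric is a nondegenerate contravariant metric $g^{ij}(u)$ of any
signature. It sends a 1-form $\alpha$ to a vector field $g\alpha$. We
denote its Levi--Civita connection by $\nabla$ and put
$\Gamma^{ij}_k=\sum_s g^{is}\Gamma^j_{sk}$ and $\pa_i=\pa/\pa u^i$. All
sums are written explicitly.

\begin{Def}[\cite{D}]
Flat metrics $g_1$, $g_2$ are compatible, or form a flat pencil, if each
combination $g=\lambda_1g_1+\lambda_2g_2$ with constant coefficients,
wherever it is nondegenerate, is flat and satisfies
\begin{equation}\label{lin}
\Gamma^{ij}_k=\lambda_1\Gamma^{ij}_{1,k}+\lambda_2\Gamma^{ij}_{2,k}.
\end{equation}
\end{Def}

\begin{Def}[\cite{M1}]
The pair $g_1$, $g_2$ is nonsingular if its eigenvalues $f^1,\dots,f^N$,
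the roots of $\det(g_1^{ij}-\lambda g_2^{ij})$, are pairwise distinct.
\end{Def}

All statements are local. Either the metrics are real and smooth with real
eigenvalues (as a real diagonal form requires), or they are holomorphic
with arbitrary eigenvalues. The remaining real case is treated in Remark
\ref{nonreal}. To avoid carrying signs in the real case, we let each
normalized covector $\theta^i$, and with it the Lam\'e coefficient $H_i$,
be either real or purely imaginary.

\section{Flat pencils and their integration \\ (a survey of earlier proofs)}

Flat metrics correspond to nondegenerate Poisson brackets of hydrodynamic
type \cite{DN}, and flat pencils to compatible pairs of such brackets
\cite{D}. The known proofs of Mokhov's theorem have three stages.

First, one shows that (\ref{lin}) forces the Nijenhuis tensor of
$g_1g_2^{-1}$ to vanish, and then applies the diagonalization theorem of
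Nijenhuis \cite{N}. This approach is due to Ferapontov \cite{F1}. The
tensor calculations are in \cite{M1} and \cite{F2}, and the shortest
version known to us is that of David and Strachan \cite{DS}. Second, one
calculates the curvature of a diagonal metric and checks that the diagonal
pair is compatible \cite{M1}, \cite{M2}. Third, one proves integrability.
Mokhov \cite{M2} quotes Zakharov's integration of the Lam\'e equations
\cite{Z} (see also \cite{ZM}) and applies it to two conjugate kernels.
Ferapontov \cite{F2} gives a Lax pair, and observes that it is equivalent
to the equations for the Casimirs of the pencil; see also \cite{M3} and the
appendix of \cite{DLZ}.

We do not form the Nijenhuis tensor at all. The first stage is replaced by
letting the parameter of the pencil tend to an eigenvalue in Cartan's
structure equations. The same equations then give one explicit connection
form, which yields compatibility, the nonlinear system and Ferapontov's Lax
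pair together. For the dressing scheme we neither quote Zakharov's theorem
nor conjugate the kernel: both of Mokhov's conditions are cases of a single
identity. Its proof uses two familiar devices, namely differentiating the
solution of a Fredholm equation with respect to an endpoint (Krein, Bellman
\cite{B}) and moving a derivative through the resolvent at the cost of
boundary terms (as in \cite{TW}).

\section{Equations of a nonsingular flat pencil \\ and their Lax pair}
\label{s3}

Given functions $\beta_{ij}(u)$, $i\ne j$, and a collection
$a=(a_1(u^1),\dots,a_N(u^N))$ of functions of one variable, put
\[
L_{ij}(a)=\bigl(a_i\pa_i+\tfrac12a_i'\bigr)\beta_{ij}
+\bigl(a_j\pa_j+\tfrac12a_j'\bigr)\beta_{ji}
+\sum_{s\ne i,j}a_s\beta_{si}\beta_{sj}.
\]
This expression is linear in $a$. We write $1$ for $(1,\dots,1)$ and $f$
for $(f^1,\dots,f^N)$.

\begin{teo}[Mokhov \cite{M2}; the Lax pair is from \cite{F2}]\label{main}
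A nonsingular pair $g_1$, $g_2$ is a pair of compatible flat metrics if and
only if in suitable local coordinates
\begin{equation}\label{diag}
g_2^{ij}=\frac{\delta^{ij}}{H_i^2},\qquad
g_1^{ij}=f^i(u^i)\,\frac{\delta^{ij}}{H_i^2},
\end{equation}
and the rotation coefficients $\beta_{ij}=\pa_iH_j/H_i$, $i\ne j$, satisfy
\begin{align}
\pa_k\beta_{ij}&=\beta_{ik}\beta_{kj}, && i,j,k\ \text{distinct},
\label{e1}\\
L_{ij}(1)&=0, && i\ne j, \label{e2}\\
L_{ij}(f)&=0, && i\ne j. \label{e3}
\end{align}
For arbitrary functions $f^i(u^i)$ this system is integrable: it is the
condition that the linear problem
\begin{equation}\label{lax}
\pa_j\psi_i=\beta_{ij}\psi_j\quad(j\ne i),\qquad
(f^i+\lambda)\pa_i\psi_i+\tfrac12(f^i)'\psi_i
+\sum_{s\ne i}(f^s+\lambda)\beta_{si}\psi_s=0
\end{equation}
be consistent for all values of the spectral parameter $\lambda$.
\end{teo}

Here (\ref{e1}), (\ref{e2}) are the Lam\'e equations. Since
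$\sqrt{f^i}\,\pa_i(\sqrt{f^i}\,\beta_{ij})
=f^i\pa_i\beta_{ij}+\frac12(f^i)'\beta_{ij}$, equation (\ref{e3}) is the
reduction found in \cite{M2}.

\medskip
\noindent\emph{Proof.}
The eigenvalues are simple, so there is a local coframe
$\theta^1,\dots,\theta^N$ with $g_2(\theta^i,\theta^j)=\delta^{ij}$ and
$g_1(\theta^i,\theta^j)=f^i\delta^{ij}$. Let $e_1,\dots,e_N$ be the dual
frame. For $g=\lambda_1g_1+\lambda_2g_2$ we have $g\theta^i=a_ie_i$, where
$a_i=\lambda_1f^i+\lambda_2$. Write the Levi--Civita connection of $g$ as
$\nabla\theta^j=\sum_k\omega^j_k\otimes\theta^k$. The forms $\omega^j_k$
are the unique solution of the structure equations
\begin{equation}\label{str}
d\theta^j=\sum_k\omega^j_k\wedge\theta^k,\qquad
a_k\omega^j_k+a_j\omega^k_j=\delta^j_k\,da_j .
\end{equation}
For any 1-forms $\alpha$, $\theta$ we have, in coordinates,
\[
(\nabla_{g\alpha}\theta)_k=\sum_{i,s}\alpha_ig^{is}\pa_s\theta_k
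-\sum_{i,j}\alpha_i\Gamma^{ij}_k\theta_j ,
\]
and the first sum is linear in $g$. Taking $\alpha$ and $\theta$ from the
coframe, we see that (\ref{lin}) is equivalent to the following condition:
\begin{equation}\label{crit}
\text{all the functions } a_i\,\omega^j_k(e_i)
\text{ are linear in } (\lambda_1,\lambda_2).
\end{equation}

1) \emph{Condition (\ref{crit}) implies the form (\ref{diag}).}
Fix a point and an index $j$. Take $g=g_1-\lambda g_2$ and let $\lambda$
tend to the value of $f^j$ at this point. Then $a_j\to0$, while the other
$a_i$ have nonzero limits. By (\ref{crit}), the values of all the
connection forms on the vectors $e_i$, $i\ne j$, stay bounded. So for
$i,k\ne j$ the second equation in (\ref{str}) gives
\[
e_i(f^j)=2a_j\,\omega^j_j(e_i)\to0,\qquad
\omega^j_k(e_i)=-\frac{a_j}{a_k}\,\omega^k_j(e_i)\to0,
\]
and then the first gives
\[
d\theta^j(e_i,e_k)=\omega^j_k(e_i)-\omega^j_i(e_k)\to0 .
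\]
But $e_i(f^j)$ and $d\theta^j(e_i,e_k)$ do not depend on $\lambda$, so they
vanish. By the Frobenius theorem $\theta^j=H_j\,du^j$ for some functions
$H_j$, $u^j$. The $u^j$ are coordinates, and $f^j$ depends on $u^j$ alone.
This is (\ref{diag}).

\smallskip
2) \emph{The form (\ref{diag}) implies condition (\ref{crit}).}
Now $\theta^j=H_j\,du^j$ and $a_j=a_j(u^j)$, so that
$d\theta^j=\sum_{k\ne j}\beta_{kj}\,\theta^k\wedge du^j$. Hence equations
(\ref{str}) are solved by
\begin{equation}\label{om}
\omega^j_j=\frac{a_j'}{2a_j}\,du^j,\qquad
\omega^j_k=\frac{a_j}{a_k}\,\beta_{jk}\,du^k-\beta_{kj}\,du^j
\quad(j\ne k).
\end{equation}
The coefficient of $du^i$ in any of these forms becomes linear in $a$ after
multiplication by $a_i$. This is (\ref{crit}).

\smallskip
3) \emph{Curvature.}
Let $\Omega^j_k=d\omega^j_k-\sum_s\omega^j_s\wedge\omega^s_k$, where
$\omega$ is given by (\ref{om}) with arbitrary functions $\beta_{ij}$. Then
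$\Omega^j_j=0$, because $\omega^j_j$ is closed and $\omega^s_j$ is
proportional to $\omega^j_s$. For $j\ne k$, with $s$ denoting an index
different from both, we have
\begin{align*}
a_k\,d\omega^j_k
&=\bigl(\pa_j(a_j\beta_{jk})+a_k\pa_k\beta_{kj}\bigr)\,du^j\wedge du^k\\
&\quad+\sum_sdu^s\wedge
\bigl(a_j\pa_s\beta_{jk}\,du^k-a_k\pa_s\beta_{kj}\,du^j\bigr),\\
a_k(\omega^j_j\wedge\omega^j_k+\omega^j_k\wedge\omega^k_k)
&=\tfrac12(a_j'\beta_{jk}-a_k'\beta_{kj})\,du^j\wedge du^k,\\
a_k\,\omega^j_s\wedge\omega^s_k
&=-a_s\beta_{sj}\beta_{sk}\,du^j\wedge du^k\\
&\quad+du^s\wedge
\bigl(a_j\beta_{js}\beta_{sk}\,du^k-a_k\beta_{ks}\beta_{sj}\,du^j\bigr).
\end{align*}
Thus the coefficient of $du^j\wedge du^k$ in $a_k\Omega^j_k$ is
$L_{jk}(a)$. The remaining coefficients are
$a_j(\pa_s\beta_{jk}-\beta_{js}\beta_{sk})$ and
$-a_k(\pa_s\beta_{kj}-\beta_{ks}\beta_{sj})$. Therefore
\[
\Omega=0\quad\Longleftrightarrow\quad
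\text{(\ref{e1}) holds and }\
\lambda_1L_{jk}(f)+\lambda_2L_{jk}(1)=0\ \text{ for all }j\ne k .
\]
So all metrics of the pencil (\ref{diag}) are flat exactly when
(\ref{e1})--(\ref{e3}) hold. With 1) and 2), this proves the first
assertion. For $a=f+\lambda$, problem (\ref{lax}) is the system
$d\psi_k+\sum_j\psi_j\omega^j_k=0$, whose consistency condition is
$\Omega=0$. This proves the second. \hfill$\Box$

\begin{rem}\label{nonreal}\rm
For smooth real metrics with non-real eigenvalues the same proof works with
complex-valued $\theta^j$ and $\lambda$, since (\ref{lin}) is a rational
identity in $\lambda_1,\lambda_2$. In step 1) one then uses the complex
Frobenius theorem \cite{Ni}: a complex 1-form with $\theta\wedge d\theta=0$
and $\theta\wedge\bar\theta\ne0$ is locally $H\,du$ with complex-valued $H$
and $u$. The non-real coordinates come in conjugate pairs, and the $\pa_i$
are the corresponding Wirtinger derivatives.
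\end{rem}

\section{Flat pencils and the dressing method}\label{s4}

Let $X$ be the disjoint union of $N$ intervals $X_1,\dots,X_N$, and regard
$u^k$ as a point of $X_k$. A collection of $N$ functions of one variable,
such as $a$ or $f$, is then a single function on $X$. A matrix
$F_{ij}(x,y)$ is a single kernel $F(x,y)$ on $X\times X$. Fix lower limits
$c^k\in X_k$, or else take all $c^k=-\infty$, and write
$\int_u=\sum_k\int_{c^k}^{u^k}$, where the $k$th integral is taken in
$X_k$. For a smooth kernel $F$ consider the linear integral equations
\begin{equation}\label{int}
\rho_j(x)=F(x,u^j)+\int_uF(x,z)\rho_j(z)\,dz,\qquad j=1,\dots,N,
\end{equation}
and put $\beta_{ij}=\rho_j(u^i)$, now also for $i=j$.

We make the assumptions implicit in any dressing scheme. We consider only
those $u$ for which the homogeneous equation has no nonzero bounded
solution. If $c^k=-\infty$, the data must decay fast enough for the
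integrals to converge and be differentiated, with no boundary terms at
$-\infty$. It suffices that $F$ decrease rapidly with all its derivatives,
and that $a$, $a'$ and the function $h$ below grow at most polynomially. By
the Fredholm alternative, $\rho_j$ exists, is unique and depends smoothly
on $u$.

Introduce the linear functionals
\[
\mu_jv=v(u^j)+\int_uv(z)\rho_j(z)\,dz .
\]
Then (\ref{int}) reads $\rho_j(x)=\mu_jF(x,\cdot)$. For a function $a$ on
$X$ let $Dv=av'+\frac12a'v$, and let operators act on kernels in the first
argument. Put
\[
T_a(x,y)=(DF)(x,y)+(DF)(y,x)+Q(x,y),
\]
where $Q(x,y)=\sum_ka(c^k)F(c^k,x)F(c^k,y)$, and $Q=0$ if the lower limits
are infinite.

\begin{lem}\label{key}
For any kernel $F$ the functions $\beta_{ij}$ satisfy (\ref{e1}). For any
function $h$ on $X$ the functions $H_j=\mu_jh$ satisfy
$\pa_iH_j=\beta_{ij}H_i$, $i\ne j$. For any $a$,
\begin{equation}\label{id}
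L_{ij}(a)=(\mu_i\otimes\mu_j)\,T_a,\qquad i\ne j,
\end{equation}
where $\mu_i$ acts in $x$ and $\mu_j$ in $y$.
\end{lem}

\noindent\emph{Proof.}
Differentiate (\ref{int}) with respect to $u^k$, $k\ne j$, at fixed $x$. We
get the same equation for $\pa_k\rho_j$, with free term
$F(x,u^k)\beta_{kj}$. By uniqueness,
\[
\pa_k\rho_j=\rho_k\,\beta_{kj}.
\]
This gives $\pa_k(\mu_jh)=\beta_{kj}\,\mu_kh$. At $x=u^i$ it gives
(\ref{e1}) when $k\ne i$, and
$\pa_i\beta_{ij}=\rho_j'(u^i)+\beta_{ii}\beta_{ij}$ when $k=i$. Hence
\begin{equation}\label{L}
L_{ij}(a)=(D\rho_j)(u^i)+(D\rho_i)(u^j)+\sum_{k=1}^N(a\rho_i\rho_j)(u^k).
\end{equation}
Since $(a\rho_i\rho_j)'=\rho_iD\rho_j+\rho_jD\rho_i$, the right-hand side
equals
\[
\mu_i(D\rho_j)+\mu_j(D\rho_i)+\sum_{k=1}^N(a\rho_i\rho_j)(c^k).
\]
Substituting $\rho_j(x)=\mu_jF(x,\cdot)$, and likewise for $\rho_i$, we
obtain $(\mu_i\otimes\mu_j)T_a$. \hfill$\Box$

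\begin{teo}[Zakharov \cite{Z}, Mokhov \cite{M2}]\label{dress}
Let all $c^k=-\infty$, and let $F$ satisfy for all $i,j$ the linear
equations
\begin{gather}
\pa_xF_{ij}(x,y)+\pa_yF_{ji}(y,x)=0,\label{z1}\\
\bigl(f^i(x)\pa_x+\tfrac12(f^i)'(x)\bigr)F_{ij}(x,y)
+\bigl(f^j(y)\pa_y+\tfrac12(f^j)'(y)\bigr)F_{ji}(y,x)=0.\label{z2}
\end{gather}
Then the functions $\beta_{ij}=\rho_j(u^i)$ solve the system
(\ref{e1})--(\ref{e3}).
\end{teo}

Indeed, the hypotheses say that $T_1=0$ and $T_f=0$, and Lemma \ref{key}
applies.

\medskip
This is the scheme of \cite{M2} in other variables. The kernel written
there as $F_{ji}(s,s',u)$ is our $F_{ij}(u^i-s',u^j-s)$. The function
$K_{ji}(0,s',u)$ is our $\rho_j(u^i-s')$, and the parameter $s$ merely
translates $u$. Equation (\ref{z1}) is Zakharov's differential relation.
Equation (\ref{z2}) is the same relation for the kernel
$\sqrt{f^i(x)/f^j(y)}\,F_{ij}(x,y)$, multiplied by $\sqrt{f^i(x)f^j(y)}$.
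The substitution $F_{ij}=\pa_y\Phi_{ij}$, with
$\Phi_{ij}(x,y)=-\Phi_{ji}(y,x)$, solves (\ref{z1}) and turns (\ref{z2})
into Mokhov's equations
\[
2\bigl(f^i(x)-f^j(y)\bigr)\pa_x\pa_y\Phi_{ij}
+(f^i)'(x)\,\pa_y\Phi_{ij}-(f^j)'(y)\,\pa_x\Phi_{ij}=0 .
\]
The proof of the main result of \cite{M2}, including its integration
scheme, is now complete.

\section{A supplement: the general local solution}\label{s5}

Theorem \ref{dress} does not reach all solutions. The right-hand sides of
(\ref{id}) and (\ref{L}) agree also for $i=j$. If all the $f^k$ are
constant, the choice $a=f-f^i$ therefore gives
$\sum_k(f^k-f^i)\beta_{ki}^2=0$. For $N=2$ and $f^1\ne f^2$ this forces
$\beta_{12}=\beta_{21}=0$, although any two constants solve the system.

Finite lower limits remove the restriction. Ferapontov \cite{F2} noted that
each $\beta_{ij}$ may be prescribed on the $u^j$-axis. We solve this
initial value problem by linear equations; we do not know of an earlier
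solution of this form.

Let all $c^k=0$. In the holomorphic case the $X_k$ are discs and the
integrals are taken along segments. Given functions $\varphi_{ij}$,
$i\ne j$, of one variable, we require
\begin{equation}\label{data}
F_{ii}=0,\qquad F_{ij}(0,y)=\varphi_{ij}(y)\quad(i\ne j).
\end{equation}
For each $a$ this fixes the symmetric kernel $Q$ in advance:
\[
Q_{ij}(x,y)=\sum_{k\ne i,j}a_k(0)\varphi_{ki}(x)\varphi_{kj}(y).
\]
Let $\sigma$ be the block-diagonal part of $Q$, and let
$(Vv)(x)=\int_0^x\sigma(x,z)v(z)\,dz$, the integral being taken in the
interval containing $x$. We impose on $F$ the \emph{linear} equations
\begin{equation}\label{volt}
T_a(x,y)=\sigma(x,y)-(VF)(x,y)-(VF)(y,x)\qquad\text{for }a=1\text{ and }a=f.
\end{equation}

\begin{teo}\label{all}
Let $f^i$, $h_i$, $\varphi_{ij}$ be functions of one variable defined near
$0$, with the numbers $f^i(0)$ pairwise distinct. Then near $u=0$ the
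equations (\ref{e1})--(\ref{e3}) and $\pa_iH_j=\beta_{ij}H_i$, $i\ne j$,
have exactly one solution with $\beta_{ij}=\varphi_{ij}(u^j)$ and
$H_j=h_j(u^j)$ on the $u^j$-axis. It is given by
$\beta_{ij}=\rho_j(u^i)$ and $H_j=\mu_jh$, where $F$ solves (\ref{data}),
(\ref{volt}) and $\rho_j$ solves (\ref{int}).
\end{teo}

\noindent\emph{Proof.}
1) \emph{The kernel exists.} The diagonal blocks of (\ref{volt}) hold
because $F_{ii}=0$. For a pair $i<j$, the blocks $(i,j)$ and $(j,i)$ give
the same two equations for $A=F_{ij}(x,y)$ and $B=F_{ji}(y,x)$. Derivatives
enter these equations only through $A_x+B_y$ and $f^i(x)A_x+f^j(y)B_y$.
Near the origin $f^i(x)\ne f^j(y)$, so we can solve for $A_x$ and $B_y$.
Integrate from $A(0,y)=\varphi_{ij}(y)$ and $B(x,0)=\varphi_{ji}(x)$. The
result is a linear Volterra system of the second kind with smooth
(respectively, holomorphic) coefficients. Successive approximations give
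its unique solution, which is of the same class. For small $u$ the integral
operator in (\ref{int}) has norm less than $1$, so Lemma \ref{key} applies.

\smallskip
2) \emph{The equations hold.} Let $i\ne j$, so that $\sigma(u^i,u^j)=0$.
Cutting each square $[0,u^k]^2$ along its diagonal and using the symmetry
of $\sigma$, we get
\begin{align*}
(\mu_i\otimes\mu_j)\,\sigma
&=(V\rho_j)(u^i)+(V\rho_i)(u^j)+\int_u(\rho_iV\rho_j+\rho_jV\rho_i)\,dz\\
&=\mu_i(V\rho_j)+\mu_j(V\rho_i).
\end{align*}
This is also the value of $\mu_i\otimes\mu_j$ on $(VF)(x,y)+(VF)(y,x)$. By
(\ref{id}) and (\ref{volt}), $L_{ij}(1)=L_{ij}(f)=0$. The other equations
are contained in Lemma \ref{key}.

\smallskip
3) \emph{The initial values are correct.} If $u$ lies on the $u^j$-axis,
then $\int_u$ involves only $X_j$. There $\rho_j=0$, since $F_{jj}=0$.
Hence $\beta_{ij}=F_{ij}(0,u^j)=\varphi_{ij}(u^j)$ and $H_j=h_j(u^j)$.

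\smallskip
4) \emph{The solution is unique.} For each $k\ne j$ the equations express
$\pa_k\beta_{ij}$ and $\pa_kH_j$ as polynomials in $\beta$ and $H$ with
smooth coefficients. (For $k=i$, solve (\ref{e2}) and (\ref{e3}) for
$\pa_i\beta_{ij}$.) Let $m$ be the maximal difference of two solutions on
the set $\max_k|u^k|\le\varepsilon$. Integrate the equations for
$\beta_{ij}$ and $H_j$ along the segment joining $u$ to its projection on
the $u^j$-axis. This gives $m\le C\varepsilon m$ with $C$ independent of
$\varepsilon$, so $m=0$ for small $\varepsilon$. \hfill$\Box$

\medskip
Take $h_i(0)\ne0$ and $f^i(0)\ne0$. Theorem \ref{all} shows that each local
solution of (\ref{e1})--(\ref{e3}) with distinct $f^i(0)$ consists of the
rotation coefficients of a pair (\ref{diag}). With Theorem \ref{main}, it
shows that the linear equations (\ref{volt}) and (\ref{int}) produce every
nonsingular flat pencil in both settings of Section 1.

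For real metrics with signs $\epsilon_i=\pm1$ one takes
$h_j\in\sqrt{\epsilon_j}\,\mathbb R$ and
$\varphi_{ij}\in\sqrt{\epsilon_i\epsilon_j}\,\mathbb R$. The map
$(\beta_{ij},H_j)\mapsto
(\epsilon_i\epsilon_j\bar\beta_{ij},\epsilon_j\bar H_j)$
preserves the equations and these data. By uniqueness it fixes the
solution, so $H_j^2$ is real and has the sign $\epsilon_j$.

\end{document}
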